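\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Approximating the Bessel functions in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao characterized the law of large numbers for $N$-particle ensembles by the asymptotics of each fixed coefficient of the logarithm of the Bessel generating function. We extend this equivalence to joint cumulants of all orders, and we lift the restriction to a fixed degree. For the latter, we prove that the Bessel functions of types A, BC, and D have no zeros in a polydisc whose size is optimal up to a constant factor, uniformly in $N$ and in the multiplicity, which may be complex. In type A, the region is $\max_{i,j}|a_ix_j|\leq\epsilon(1+|\theta|N)$. There the logarithm of the Bessel function has a complete asymptotic expansion with uniform error terms. This extends to all $\beta$ a theorem of Novak on the Harish-Chandra--Itzykson--Zuber integral.
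\end{abstract}

\maketitle

\section{Introduction}

Let $J_a(x)$, for $a,x\in\C^N$ and $N\geq2$, be the Bessel function attached to one of the root systems $A^{N-1}$, $BC^N$, and $D^N$. The multiplicity function $\theta$ may be complex and may change with $N$.

The main theorem of Yao \cite[Theorem 1.2]{Yao} characterizes the law of large numbers for a random point $a$ by the large $N$ behavior of the Taylor coefficients of $\log\E[J_a(x)]$. That theorem sees only the leading order of the power sums of $a$. It also treats one coefficient at a time, so it does not control the value of the function at any $x\neq0$. The goal of this paper is to remove both restrictions.

\subsection{Notation}

Let $W$ be the reflection group, viewed as a group of signed permutation matrices. Its reflections are the transpositions $s_{ij}$, the sign flips $\tau_i$ in type BC, and $\bar s_{ij}\triangleq\tau_i\tau_js_{ij}$ in types BC and D. The sign flips have multiplicity $\theta_1$, and the other reflections have multiplicity $\theta_0$. In types A and D we set $\theta_1=0$. The Dunkl operators are
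\[
\mathcal D_i\triangleq\partial_i+\theta_1\frac{1-\tau_i}{x_i}+\theta_0\sum_{j\neq i}\left(\frac{1-s_{ij}}{x_i-x_j}+\frac{1-\bar s_{ij}}{x_i+x_j}\right),
\]
where reflections outside $W$ are omitted. The Dunkl bilinear form is $[f,g]\triangleq(f(\mathcal D)g)(0)$.

Put $q=1$ in type A and $q=2$ in types BC and D. Write $\norm x\triangleq\max_i|x_i|$ and
\[
u\triangleq\theta_0N,\quad r_0\triangleq1+|u|,\quad r_1\triangleq r_0+|\theta_1|,\quad\rho\triangleq\sqrt{r_0r_1},\quad M\triangleq Nr_0 .
\]
The letters $\lambda$ and $\nu$ denote partitions, with size $|\lambda|$ and length $\ell(\lambda)$, and $\pi(\lambda)$ is the product of the factorials of the multiplicities of the parts. We set
\[
p_k(x)\triangleq\sum_ix_i^k,\quad m_k\triangleq\frac{p_{qk}}N,\quad p_{q\lambda}\triangleq\prod_ip_{q\lambda_i},\quad m_\lambda\triangleq\prod_im_{\lambda_i}.
\]

\begin{definition}
Suppose $\delta\in(0,1]$. The multiplicity is \textit{$\delta$-admissible} if
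\begin{equation}\label{eq:sector}
|d+\theta_0l_0+\theta_1l_1|\geq\delta(d+|\theta_0|l_0+|\theta_1|l_1)\qquad\text{for all real }d,l_0,l_1\geq0
\end{equation}
and, in type BC only, $|\theta_0|\leq2^N(1+|\theta_1|)$.
\end{definition}

Nonnegative multiplicities satisfy \eqref{eq:sector} with $\delta=1$. More generally, it holds with $\delta=\cos(\varphi/2)$ when $1$, $\theta_0$, and $\theta_1$ lie in a sector of opening $\varphi<\pi$. In types A and D this covers every $\theta_0$ off the negative real axis, which is where the poles of $J$ lie.

We use the regimes of \cite{Yao}, each with a normalization $b$.
\begin{enumerate}
\item[1.] $|u|\to\infty$ and $\theta_1/u\to c\in\C\setminus\{-1\}$. Here $b\triangleq u$.
\item[2.] $u\to\gamma_0\in\C$ and $\theta_1\to\gamma_1\in\C$, where $\gamma_0$ is not a negative integer and, in type BC, $2\gamma_0+2\gamma_1$ is not a negative odd integer. Here $b\triangleq1$.
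\end{enumerate}
In both regimes, $\rho\asymp|b|$ and $M\asymp|b|N$.

\subsection{Bessel generating functions and related works}

The \textit{Bessel generating function} of a probability measure $\mu$ on $\C^N$ is $G_\mu(x)\triangleq\E_{a\sim\mu}[J_a(x)]$. It satisfies $[f,G_\mu]=\E_\mu[f]$ for $W$-invariant polynomials $f$ when, for instance, $\mu$ has compact support.

The law of large numbers was characterized through $\log G_\mu$ in regime 2 by \cite{BCG,XuRect}, and in regime 1 by \cite{Yao} and, independently for type A with fixed $\theta_0>0$, by \cite{CX}. Xu \cite{XuCLT} recently characterized the central limit theorem in type A, for fixed $\theta_0>0$ and for $\theta_0N\to\gamma_0>0$. All of these results concern coefficients of fixed degree. The uniform convergence results of \cite{Yao,BR} allow only boundedly many nonzero $x_i$.

When all $N$ variables are nonzero and real, leading order asymptotics follow from large deviations \cite{GZ,HM}. For complex variables, the obstacle is that $J$ may vanish. In type A with $\theta_0=1$, the function $J$ is the Harish-Chandra--Itzykson--Zuber (HCIZ) integral. The paper \cite{GGN} reduces the complex convergence of its free energy to a nonvanishing hypothesis, and Novak \cite{Nov} obtains nonvanishing and the full expansion in $1/N$ through character expansions. For $\theta_0=0$, the function $J$ is a permanent, and nonvanishing follows from a theorem of Barvinok \cite{Bar}. We know of no such result for general $\theta_0$, or even for the orthogonal and symplectic integrals $\theta_0\in\{\frac12,2\}$.

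\subsection{Main results}

Let $F_N=\exp(\sum_\lambda c_\lambda(N)p_{q\lambda})$ be a formal power series. For fixed $\lambda$, the coefficient $c_\lambda(N)$ is unambiguous once $N\geq|\lambda|$. Regard $\E f\triangleq[f,F_N]$ as an expectation on invariant polynomials in $a$, and let $\kappa_\lambda(N)$ be the joint cumulant of $m_{\lambda_1}(a/b),\ldots,m_{\lambda_{\ell(\lambda)}}(a/b)$.

A \textit{scale} is a family of nonzero numbers $n_\ell=n_\ell(N)$, $\ell\geq1$, such that $n_1=1$ and, for all $j,k\geq1$, the ratios
\[
\frac{n_{j+k-1}}{n_jn_k},\qquad\frac{n_j}{n_{j+1}},\qquad\frac{n_2}{bN}
\]
have finite limits as $N\to\infty$. Two examples are $n_\ell=1$ and $n_\ell=(bN)^{\ell-1}$.

\begin{theorem}\label{thm:main}
Work in type A or BC and in regime 1 or 2, and fix a scale. Consider the following statements.
\begin{enumerate}
\item[(a)] For every $\lambda$, the sequence $n_{\ell(\lambda)}b^{-\ell(\lambda)}c_\lambda(N)$ converges.
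\item[(b)] For every $\lambda$, the sequence $n_{\ell(\lambda)}\kappa_\lambda(N)$ converges.
\item[(c)] There are $\epsilon>0$ and numbers $g_\lambda$ with $\sum_\lambda|g_\lambda|\epsilon^{q|\lambda|}<\infty$ such that $F_N$ has no zeros in $\norm x\leq\epsilon$ for large $N$, and
\[
\lim_{N\to\infty}\ \sup_{\norm x\leq\epsilon}\Big|\frac{\log F_N(x)}{bN}-\sum_\lambda g_\lambda m_\lambda(x)\Big|=0 .
\]
\end{enumerate}
(A): Statements (a) and (b) are equivalent.\\
(B): Fix $\delta,R,r>0$. Suppose that the multiplicity is $\delta$-admissible, that $F_N=G_{\mu_N}$ with $\mu_N$ supported in $\norm a\leq R|b|$, and that
\begin{equation}\label{eq:LY}
\E_{\mu_N}\exp\Big(bN\sum_{k=1}^NT_km_k(a/b)\Big)\neq0\qquad\text{whenever }|T_k|\leq r^k\text{ for all }k.
\end{equation}
Then, for the scale $n_\ell=(bN)^{\ell-1}$, statements (a), (b), and (c) are equivalent.
\end{theorem}

Condition \eqref{eq:LY} is automatic for point masses. The heart of the paper is the following nonasymptotic theorem, on which part (B) rests. Logarithms are always the branches that vanish at $x=0$.

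\begin{theorem}\label{thm:uniform}
For every $\delta\in(0,1]$ there are $\epsilon,C>0$ such that the following hold in types A, BC, and D, for all $N\geq2$ and all $\delta$-admissible multiplicities.\\
(A): If $\norm a\norm x\leq\epsilon\rho$, then $J_a(x)\neq0$ and $|\log J_a(x)|\leq M$.\\
(B): There are $a$ and $x$ with $\norm a\norm x\leq C\rho$ and $J_a(x)=0$.\\
(C): Suppose $|u|\geq1$, and put $c=\theta_1/u$. There are numbers $f^{(j)}_{\lambda\nu}$, depending on the type, $\theta_0$, and $c$ but not on $N$, such that for all $k\geq1$ and $\norm a\norm x\leq\epsilon$,
\[
\Big|\frac{\log J_{u\sqrt{1+c}\,a}(x)}{uN}-\sum_{j=0}^{k-1}\frac1{N^j}\sum_{|\lambda|=|\nu|}f^{(j)}_{\lambda\nu}m_\lambda(x)m_\nu(a)\Big|\leq C_k\Big(\frac1N+\frac1{|u|}\Big)^k .
\]
The inner series converge absolutely, $C_k$ depends only on $k$ and $\delta$, and $f^{(0)}_{\lambda\nu}$ does not depend on $\theta_0$.
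\end{theorem}

\begin{remark}[Earlier equivalences]
Suppose that $b^{-\ell(\lambda)}c_\lambda(N)$ converges for $\ell(\lambda)=1$ and tends to zero for $\ell(\lambda)\geq2$. By a diagonal argument, (a) holds for the scale $n_\ell=n$ ($\ell\geq2$) with some slowly growing $n$. Hence $\kappa_\lambda(N)$ converges for $\ell(\lambda)=1$ and tends to zero otherwise. The converse is proved in the same way. This is the equivalence in \cite[Theorem 1.2]{Yao}.

Next, let $n\to\infty$ with $n/(bN)$ convergent. Take $n_2=n$ and $n_\ell=n^{\ell/2}w$ for $\ell\geq3$, with $w$ growing slowly. The same argument characterizes the central limit theorem with variance of order $1/n$. The two equivalences of \cite{XuCLT} are the type A cases $n=N^2$ and $n=N$.

In type D, the even and odd parts of the bilinear form reduce to the type BC form with $\theta_1=0$ and $\theta_1=1$, respectively \cite[Section 8]{Yao}. Thus part (A) applies to each of them.
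\end{remark}

\begin{remark}[The hypotheses]
Condition \eqref{eq:LY} cannot simply be dropped. In type A, let $\mu_N$ put mass $p=e^{-\sqrt{|b|N}}$ at $(b,\ldots,b)$ and the rest at $0$. Then (b) holds for the scale $(bN)^{\ell-1}$, but $G_{\mu_N}=1-p+pe^{bp_1(x)}$ has zeros with $\norm x\to0$. An upper bound on $\theta_0$ in type BC is also needed, see Remark \ref{remark:exp}.

We do not determine the best constant $\epsilon$, and we do not know whether (c) implies \eqref{eq:LY}. We also do not rederive the explicit combinatorial formulas for the limits, which are given in \cite{Yao,CX,XuCLT}.
\end{remark}

\subsection{Proof method}

Along a ray, the nonsymmetric Dunkl kernel solves a linear differential equation on the functions $W\to\C$. This equation goes back to de Jeu \cite{dJ}, and \cite{JJLW} interprets it as a Feynman--Kac formula for a random walk by reflections. We view it as a weak complex perturbation of the random transposition walk.

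We first expand the logarithm of the solution in functions of few rows of $w\in W$, in the manner of Kirkwood and Thomas \cite{KT}. This works up to a degree proportional to $N$ and leaves an exponentially small residual. That alone is not enough, because the error must be propagated by a generator with complex rates. We therefore introduce a norm that combines the local expansion with the $L^2$ spectral theory of random transpositions \cite{DS}, and we prove a resolvent estimate in it. The same estimate shows that averaging over $W$ creates no zeros. A related use of spectral gaps to obtain analyticity appears in \cite{Gibbs}.

The asymptotic expansion is then obtained by the polynomial method of \cite{CGTV}. The proof of Theorem \ref{thm:main}(A) follows the strategy of \cite{XuCLT}, namely a cumulant expansion and a triangular inversion. Our coefficient bounds take the place of the topological expansion used there.

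\subsection{Paper organization}

Section \ref{sec:def} contains definitions and quoted results. Section \ref{sec:low} estimates the terms of low degree, and Section \ref{sec:resolvent} proves the resolvent estimate. Parts (A) and (B) of Theorem \ref{thm:uniform} are proved in Section \ref{sec:zeros}, and part (C) in Section \ref{sec:coeff}. Section \ref{sec:equiv} proves Theorem \ref{thm:main}.

\section{Basic definitions and notation}\label{sec:def}

Unless stated otherwise, $C$ is a constant that depends only on $\delta$ and may change between occurrences. For power series, $f\ll g$ means that each coefficient of $f$ is bounded in modulus by that of $g$.

\subsection{The Dunkl kernel}

For a reflection $\sigma$, let $\theta_\sigma$ be its multiplicity and $\supp\sigma$ the set of coordinates that it moves. We call $s_{ij}$ and $\bar s_{ij}$ \textit{long}. For $f:W\to\C$, let $\avg f$ be the average of $f$, and put $(\sigma f)(w)\triangleq f(\sigma w)$ and $\nabla_\sigma\triangleq\sigma-1$. Define
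\[
L_0\triangleq-\sum_{\sigma\text{ long}}\nabla_\sigma,\qquad L_1\triangleq-\sum_i\nabla_{\tau_i},\qquad L\triangleq\theta_0L_0+\theta_1L_1,
\]
with $L_1=0$ in types A and D. The operators $L_0$ and $L_1$ are positive semidefinite and central in the group algebra.

Call the multiplicity \textit{tame} if $d+L$ is invertible for all integers $d\geq1$. This is implied by \eqref{eq:sector}. We have
\begin{equation}\label{eq:euler}
\sum_ix_i\mathcal D_i=\sum_ix_i\partial_i+\sum_\sigma\theta_\sigma(1-\sigma),
\end{equation}
so for tame multiplicities only constant polynomials are killed by all $\mathcal D_i$. By \cite{Opdam,DJO}, there is then an entire function $E_a(x)$ with $\mathcal D_iE_a=a_iE_a$, $E_a(0)=1$, and $E_{wa}(wx)=E_a(x)$. The function $J_a(x)$ is the average of $E_{wa}(x)$ over $w\in W$.

Fix $a$ and $x$, and put $\psi(t,w)\triangleq E_{wa}(tx)$ and $V(w)\triangleq\sum_ix_i(wa)_i$. By \eqref{eq:euler},
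\begin{equation}\label{eq:ode}
(t\partial_t+L)\psi=tV\psi,\qquad\psi|_{t=0}=1,\qquad J_a(tx)=\avg\psi .
\end{equation}

\subsection{Jack expansions}

Let $P_\lambda$ and $Q_\lambda$ be the dual bases of Jack symmetric functions, so that $\sum_\lambda P_\lambda(a)Q_\lambda(x)=\prod_{i,j}(1-a_ix_j)^{-\theta_0}$. Their coefficients in the power sums are rational in $\theta_0$, independent of $N$, and finite for $\theta_0\notin\mathbb Q_{\leq0}$. Put
\[
[y]_\lambda\triangleq\prod_{(i,j)\in\lambda}(y+j-1-\theta_0(i-1)),\qquad v\triangleq\theta_1+\theta_0(N-1)+\tfrac12 .
\]
Let $\Omega_\lambda$ be $[u]_\lambda$ in type A and $4^{|\lambda|}[u]_\lambda[v]_\lambda$ otherwise. In types A and BC,
\begin{equation}\label{eq:jack}
J_a(x)=\sum_{\ell(\lambda)\leq N}\frac{P_\lambda(a^q)Q_\lambda(x^q)}{\Omega_\lambda},
\end{equation}
where powers of vectors are taken entrywise; see \cite{OO,BF,BR}. The identity extends from positive to complex multiplicities because the coefficients are rational in them. We also quote from \cite[Sections 9 and 10]{Yao} the formulas
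\begin{gather}
J^{D}_a(x)=J_a^{BC(\theta_0,0)}(x)+\frac{\prod_ia_ix_i}{\prod_{j=0}^{N-1}(1+2j\theta_0)}J_a^{BC(\theta_0,1)}(x),\label{eq:typeD}\\
J_a(t,0,\ldots,0)=\sum_{k\geq0}\frac{t^{qk}}{\Omega_{(k)}}\,[y^k]\prod_i(1-a_i^qy)^{-\theta_0}.\label{eq:onevar}
\end{gather}

In types A and BC, for $d\leq N$, the coefficient matrix of the degree $qd$ part of $J$ in the basis $p_{q\lambda}$ is the inverse of the Gram matrix $([p_{q\lambda},p_{q\nu}])_{|\lambda|=|\nu|=d}$. We use this as the definition of that part whenever the Gram matrix is invertible. Comparing \eqref{eq:jack} with the Cauchy identity shows that the Gram determinant is a nonzero constant times
\begin{equation}\label{eq:det}
\prod_{|\lambda|=d}\theta_0^{-\ell(\lambda)}\Omega_\lambda .
\end{equation}
The powers of $\theta_0$ cancel against the first column factors $\theta_0(N-i+1)$ of $[u]_\lambda$.

\subsection{Local functions}

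For $S\subset[N]$, let $H_S$ be the space of functions of $w\in W$ that depend only on the rows of $w$ indexed by $S$. Let $\E_S$ be the conditional expectation onto $H_S$. It averages over the subgroup $W_S$ that fixes the coordinates in $S$.

In type BC, let $\chi(w)$ be the product of the nonzero entries of $w$, and put $\cX=\{1,\chi\}$. In the other types, put $\cX=\{1\}$. Long reflections commute with multiplication by $\chi$.

In type BC, write $f=\sum_{O\subset[N]}f^O$, where $\tau_if^O=-f^O$ for $i\in O$ and $\tau_if^O=f^O$ for $i\notin O$. In the other types, there is one component $f^\emptyset=f$. For $p\in\{2,\infty\}$, define
\[
\norm f_p\triangleq\sum_O\norm{f^O}_{L^p(W)},
\]
using the uniform probability measure. Then $\norm{fg}_p\leq\norm f_\infty\norm g_p$. Reflections and multiplication by $\chi$ are isometries, and $\E_S$ is a contraction. Since $L_1f^O=2|O|f^O$, in type BC we have $\norm{L_1f}_p=\sum_i\norm{\nabla_{\tau_i}f}_p$.

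For $\eta\in\cX$, $f\in\eta H_S$, and $d>0$, put
\[
\norm f_{p,d,S}\triangleq(d+q|u||S|)\norm f_p+|\theta_1|\norm{L_1f}_p .
\]
At most $qN|S|$ long reflections act nontrivially on $f$, so
\begin{equation}\label{eq:gradient}
\sum_\sigma|\theta_\sigma|\norm{\nabla_\sigma f}_p\leq2\norm f_{p,d,S}.
\end{equation}

From now on, we fix
\[
\alpha\triangleq\delta/8,\qquad K\triangleq\lfloor\alpha N\rfloor,\qquad\omega\triangleq4^{1/\alpha}.
\]
A \textit{family} is a collection $f=(f_S)_{S\subset[N]}$ with $f_S\in H_S$. It represents the function $\sum_Sf_S$. Define
\[
\cN(f)\triangleq\sum_S\omega^{|S|}\norm{f_S}_\infty,\qquad\cN_i(f)\triangleq\sum_{S\ni i}\omega^{|S|}\norm{f_S}_\infty .
\]
To multiply families, we assign $f_Sg_T$ to $S\cup T$. Then
\[
\cN(fg)\leq\cN(f)\cN(g),\qquad\cN_i(fg)\leq\cN_i(f)\cN(g)+\cN(f)\cN_i(g).
\]
We assign $\nabla_\sigma f_S$ to $S\cup\supp\sigma$; it vanishes unless $S$ meets $\supp\sigma$. For a function $f$, we let $\cN(f)$ be the infimum over the families that represent it.

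Finally, put $\rho_d\triangleq r_0$ for even $d$ and $\rho_d\triangleq\rho$ for odd $d$. These differ only in type BC. Checking the four parities gives
\begin{equation}\label{eq:rho}
\rho_d\cdot\frac{r_0}{\rho_{d'}}\leq\rho_{d+d'} .
\end{equation}

\section{The terms of low degree}\label{sec:low}

We say that the multiplicity is \textit{$\delta$-nonresonant up to order $n$} if the inequality in \eqref{eq:sector} holds for $(d,l_0,l_1)=(d,qNs,2o)$ with integers $1\leq d\leq n$ and $0\leq o\leq s\leq n$.

\begin{lemma}\label{lemma:local}
Assume \eqref{eq:sector}. Suppose $d>0$, $p\in\{2,\infty\}$, $\eta\in\cX$, $|S|\leq K$, and $y\in\eta H_S$. There are $g_T\in\eta H_T$ for $T\subset S$ such that
\[
(d+L)\sum_Tg_T=y,\qquad\sum_T\omega^{|T|}\norm{g_T}_{p,d,T}\leq\frac2\delta\,\omega^{|S|}\norm y_p .
\]
If $\eta=1$, $d$ is an integer, and $d,|S|\leq n$, then it suffices to assume $\delta$-nonresonance up to order $n$.
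\end{lemma}

\begin{proof}
Let $s=|S|$, $f\in H_S$, and $i\in S$. Given the rows in $S\setminus\{i\}$, row $i$ has $q(N-s+1)$ possible values. The long reflections that join $i$ to the complement of $S$ produce each of them once, except for the current value and, if $q=2$, its negative. Thus the sum of $\sigma f$ over these reflections is $q(N-s+1)\E_{S\setminus\{i\}}f$ minus $q$ elements of $H_S$, each of norm $\norm f_p$. There are also $q\binom s2$ long reflections supported in $S$. Hence
\[
L_0f=qNsf-q(N-s+1)\sum_{i\in S}\E_{S\setminus\{i\}}f+B_Sf,
\]
where $B_S$ preserves $H_S$ and has norm at most $qs^2+qs+qs(s-1)=2qs^2$. Multiplying by $\chi$ gives the corresponding decomposition on $\chi H_S$.

The operator $d+qus+\theta_1L_1$ preserves $\eta H_S$ and is a scalar on each component $f^O$. By hypothesis, $g=(d+qus+\theta_1L_1)^{-1}y$ satisfies $\norm g_{p,d,S}\leq\delta^{-1}\norm y_p$. The error $y-(d+L)g$ consists of one term in $\eta H_S$ and one in each $\eta H_{S\setminus\{i\}}$. Give a term in $\eta H_T$ the weight $\omega^{|T|}$. The total weighted norm of the error is then at most
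\[
\omega^s\Big(\frac{2s}N+\frac1\omega\Big)q|u|s\norm g_p\leq\frac{2\alpha+\omega^{-1}}\delta\,\omega^s\norm y_p\leq\frac12\omega^s\norm y_p .
\]
Apply the same step to each error term, and sum the resulting geometric series.
\end{proof}

Write $\log\psi=\sum_{d\geq1}t^dh_d$, and put $\mathcal Q(h)\triangleq\sum_\sigma\theta_\sigma(e^{\nabla_\sigma h}-1-\nabla_\sigma h)$. Dividing \eqref{eq:ode} by $\psi$ gives
\begin{equation}\label{eq:log}
(t\partial_t+L)\log\psi=tV+\mathcal Q(\log\psi).
\end{equation}

\begin{proposition}\label{prop:low}
Suppose $0\leq n\leq K$ and $\norm a\norm x\leq\rho$. Assume that the multiplicity is tame and $\delta$-nonresonant up to order $n$. Put
\[
h\triangleq\sum_{d=1}^nt^dh_d,\qquad R=\sum_dt^dR_d\triangleq tV+\mathcal Q(h)-(t\partial_t+L)h .
\]
There is $t_0>0$, depending only on $\delta$, such that for $0\leq t\leq t_0$,
\begin{align}
\mathcal H(t)\triangleq\sum_{d\leq n}t^d\,\frac{\rho_d}{r_0}\max_\sigma\cN(\nabla_\sigma h_d)&\leq Ct,\label{eq:low1}\\
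\sum_{d\leq n}t^d\cN(h_d)&\leq CMt,\label{eq:low2}\\
\mathcal R(t)\triangleq\sum_dt^d\,\frac{\norm{R_d}_\infty}{\rho_d}&\leq CN(t/t_0)^{n+1}.\label{eq:low3}
\end{align}
\end{proposition}

\begin{proof}
Let $y_d$ be the coefficient of $t^d$ in $tV+\mathcal Q(h)$. It involves only the $h_{d'}$ with $d'<d$. By \eqref{eq:log}, we have $(d+L)h_d=y_d$ and $R_d=0$ for $d\leq n$, while $R_d=y_d$ for $d>n$.

\textbf{Step 1: the families.} We represent $y_d$ and $h_d$ inductively by families that use only sets of size at most $d$. For $y_1=V$, assign $x_i(wa)_i$ to $\{i\}$. Given the family for $y_d$ with $d\leq n$, apply Lemma \ref{lemma:local} with $p=\infty$ to each member and add the results. This represents $h_d$, since $d+L$ is invertible.

The families for the $h_{d'}$ give a family for $\mathcal Q(h)$. A nonzero product of $m\geq2$ factors $\nabla_\sigma h_{d_l,S_l}$ is assigned to a set of size at most $2+\sum_l(|S_l|-1)\leq\sum_ld_l$, as required. The family for $y_d$ does not use the empty set.

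In type BC, we can take every member $f$ of degree $d$ to satisfy $f(-w)=(-1)^df(w)$. Indeed, the projection onto such functions preserves each $H_S$, commutes with $L$, and does not increase our norms.

\textbf{Step 2: linear bounds.} Put $\beta_d\triangleq\max_i\cN_i(y_d)/\rho_d$, so that $\cN(y_d)\leq N\rho_d\beta_d$. Lemma \ref{lemma:local} only produces subsets of the given set. Hence, for $d\leq n$,
\begin{equation}\label{eq:persite}
\sum_{S\ni i}\omega^{|S|}\norm{h_{d,S}}_{\infty,d,S}\leq\frac2\delta\rho_d\beta_d,\qquad\sum_S\omega^{|S|}\norm{h_{d,S}}_{\infty,d,S}\leq\frac2\delta N\rho_d\beta_d .
\end{equation}
In type BC with $d$ odd, we have $h_{d,\emptyset}=0$ and $\norm{L_1h_{d,S}}_\infty\geq2\norm{h_{d,S}}_\infty$. So, in all cases,
\[
\norm{h_{d,S}}_{\infty,d,S}\geq\frac{\rho_d^2}{r_0}\norm{h_{d,S}}_\infty\qquad\text{for }S\neq\emptyset .
\]
With $C_1=20\omega/\delta$, it follows that
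\begin{equation}\label{eq:three}
\begin{gathered}
\cN(h_d)\leq\frac2\delta M\beta_d,\qquad\cN(\nabla_\sigma h_d)\leq\frac{8\omega}\delta\frac{r_0}{\rho_d}\beta_d,\\
\sum_\sigma|\theta_\sigma|\cN_i(\nabla_\sigma h_d)\leq C_1\rho_d\beta_d .
\end{gathered}
\end{equation}
To see the last bound, consider the terms $\nabla_\sigma h_{d,S}$ that are counted by $\cN_i$. Those with $i\in S$ contribute at most $4\omega\rho_d\beta_d/\delta$, by \eqref{eq:gradient} and \eqref{eq:persite}. In the others, $\sigma$ is one of at most $qN$ long reflections that move $i$. By the second bound, these contribute at most $16\omega|u|r_0\beta_d/(\delta\rho_d)\leq16\omega\rho_d\beta_d/\delta$.

\textbf{Step 3: the majorant.} Let $\beta(t)=\sum_{d\leq n}\beta_dt^d$. Expand the exponentials in $\mathcal Q(h)$, and use the product rule for $\cN_i$, \eqref{eq:three}, and \eqref{eq:rho}. Since $\beta_1\leq\omega$, we obtain
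\[
\sum_{d\geq1}\beta_dt^d\ll\omega t+C_1\beta(t)\big(e^{C_1\beta(t)}-1\big).
\]
The coefficient of $t^d$ on the right involves only the $\beta_{d'}$ with $d'<d$. Choose $t_0$ with $2C_1(e^{2C_1\omega t_0}-1)\leq1$. Induction on the partial sums gives $\sum_{d\geq1}\beta_dt^d\leq2\omega t$ for $t\leq t_0$. Now \eqref{eq:low1} and \eqref{eq:low2} follow from \eqref{eq:three}. The bound \eqref{eq:low3} holds because $\norm{R_d}_\infty\leq N\rho_d\beta_d$ and $R_d=0$ for $d\leq n$.
\end{proof}

\section{A resolvent estimate}\label{sec:resolvent}

\subsection{The spectrum of \texorpdfstring{$L_0$}{L0}}

Put $k=\lfloor K/2\rfloor$. Let $\Pi$ be the orthogonal projection onto the eigenspaces of $L_0$ with eigenvalues less than $N(k+1)/2$. The remaining eigenvalues are at least $\alpha N^2/4$.

\begin{lemma}\label{lemma:spectrum}
The kernel of $L_0$ is spanned by $\cX$, and its nonzero eigenvalues are at least $N/2$. For every $f$, the function $\Pi f$ is a sum of elements of the spaces $\eta H_S$, with $\eta\in\cX$ and $|S|=k$, whose norms $\norm\cdot_2$ add up to at most $2^N\norm f_2$.
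\end{lemma}

\begin{proof}
We start with types A and BC, and use the following standard facts \cite{DS,GP}. The irreducible representations $U$ are indexed by pairs $(\lambda,\nu)$ of total size $N$, with $\nu$ empty in type A. The dimension of $U$ is the number of standard fillings of the pair, and restriction to the next smaller group removes one cell. Tensoring with $\chi$ exchanges $\lambda$ and $\nu$. The sum of the long reflections acts as $q$ times the sum of the contents of all cells.

The contents of $\lambda$ add up to at most $|\lambda|(\lambda_1-1)/2$. Hence $L_0\geq N(N-\max(\lambda_1,\nu_1))/2$ on $U$. This proves the first claim. It also shows that the range of $\Pi$ is a sum of isotypic components with $\lambda_1\geq N-k$ or $\nu_1\geq N-k$.

Suppose $\lambda_1\geq N-k$. The operator $T=\sum_{|S|=k}\E_S$ is central. Taking traces, it acts on $U$ as the scalar $\binom Nk\dim U^{W_S}/\dim U$. By the branching rule, $\dim U^{W_S}$ counts the standard fillings of the $k$ cells that remain after deleting the first $N-k$ cells of the first row of $\lambda$. A filling of $(\lambda,\nu)$ is determined by the set of entries in the deleted cells and the relative order of the other entries. Therefore the scalar is at least $1$.

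Thus any $f'$ in the sum of these components equals $\sum_{|S|=k}\E_ST^{-1}f'$, and each summand has norm at most $\norm{f'}_2$. Here we use that central operators and $\E_S$ commute with the sign flips, so they act on each $f^O$ separately. The components with $\nu_1\geq N-k$ are treated by multiplying by $\chi$. In total, there are at most $2\binom Nk\leq2^N$ summands.

In type D, extend $f$ by zero to the type BC group. This commutes with $L_0$. Decompose as above, with the ordinary $L^2$ norm, and restrict to the subgroup, on which $\chi=1$. Extension divides the norm by $\sqrt2$, and restriction multiplies it by at most $\sqrt2$.
\end{proof}

\subsection{A mixed norm}

Define
\[
\norm f_*\triangleq\inf\Big\{\omega^{K+1}\norm{f'}_2+\sum_{\eta\in\cX,\,|S|\leq K}\omega^{|S|}\norm{f_{S,\eta}}_2\Big\}.
\]
The infimum is over all decompositions $f=f'+\sum f_{S,\eta}$ with $f_{S,\eta}\in\eta H_S$ and $f'$ arbitrary. For every $S$ and every $f\in\eta H_S$, we have $\norm f_*\leq\omega^{|S|}\norm f_2$. Consequently, for all $f$ and $g$,
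\begin{equation}\label{eq:star}
\norm f_2\leq\norm f_*\leq\omega^{K+1}\norm f_2,\qquad\norm{gf}_*\leq\cN(g)\norm f_*,\qquad\norm1_*=1 .
\end{equation}

\begin{proposition}\label{prop:resolvent}
Assume \eqref{eq:sector}. For all $d>0$ and all $f$,
\[
\sum_\sigma|\theta_\sigma|\,\norm{\nabla_\sigma(d+L)^{-1}f}_*\leq C\norm f_* .
\]
\end{proposition}

\begin{proof}
It suffices to treat each term of a decomposition of $f$.

Suppose first that $f\in\eta H_S$ with $|S|\leq K$. Apply Lemma \ref{lemma:local} with $p=2$. Since $\nabla_\sigma g_T\in\eta H_{T\cup\supp\sigma}$, the bound \eqref{eq:gradient} shows that the left side is at most $4\delta^{-1}\omega^{|S|+2}\norm f_2$.

Now let $f$ be arbitrary. We must bound the left side by $C\omega^{K+1}\norm f_2$. Since $K+1-k\geq\alpha N/2$, we have $2^N\omega^k\leq\omega^{K+1}$. So the contribution of $\Pi f$ is handled by Lemma \ref{lemma:spectrum} and the first case.

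Let $g=(d+L)^{-1}(1-\Pi)f$. On each component $g^O$, the operator $L_1$ is a scalar and $L_0$ is self-adjoint with spectrum in $[\alpha N^2/4,\infty)$. By \eqref{eq:sector},
\[
\frac\alpha4N^2|\theta_0|\norm g_2+|\theta_1|\norm{L_1g}_2\leq\delta^{-1}\norm f_2 .
\]
There are fewer than $N^2$ long reflections, so $\sum_\sigma|\theta_\sigma|\norm{\nabla_\sigma g}_2\leq8(\alpha\delta)^{-1}\norm f_2$. We conclude by \eqref{eq:star}.
\end{proof}

\subsection{Averaging over the group}

\begin{lemma}\label{lemma:average}
There is $\epsilon_1>0$, depending only on $\delta$, with the following property. If $h:W\to\C$ satisfies $\cN(\nabla_\sigma h)\leq\epsilon_1$ for all $\sigma$, then $\avg{e^h}\neq0$ and
\[
|\avg{e^hf}|\leq2\norm f_*|\avg{e^h}|\quad\text{for all }f,\qquad|\log\avg{e^h}|\leq2\cN(h),
\]
where the logarithm is continued from $h=0$ along the segment.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:resolvent} to $f-\avg f$, with all multiplicities equal to $1$, and let $d\to0$. We obtain $g$ with
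\[
f=\avg f-\sum_\sigma\nabla_\sigma g,\qquad\sum_\sigma\norm{\nabla_\sigma g}_*\leq C\norm f_* .
\]
The function $e^he^{\nabla_\sigma h/2}=e^{(h+\sigma h)/2}$ is invariant under $\sigma$, so its product with $\nabla_\sigma g$ has average zero. Hence
\[
\avg{e^hf}=\avg f\avg{e^h}+\sum_\sigma\avg{e^h(e^{\nabla_\sigma h/2}-1)\nabla_\sigma g}.
\]
Let $\Lambda>0$ be the norm of the functional $f\mapsto\avg{e^hf}$ with respect to $\norm\cdot_*$. By \eqref{eq:star},
\[
\Lambda\leq|\avg{e^h}|+C(e^{\epsilon_1/2}-1)\Lambda .
\]
For small $\epsilon_1$, this gives $0<\Lambda\leq2|\avg{e^h}|$. For the last claim, apply this bound to $sh$ in $\log\avg{e^h}=\int_0^1\avg{he^{sh}}\avg{e^{sh}}^{-1}ds$.
\end{proof}

\begin{corollary}\label{cor:low}
Under the hypotheses of Proposition \ref{prop:low}, we have $|[t^d]\log J_a(tx)|\leq C^dM$ for $1\leq d\leq n$.
\end{corollary}

\begin{proof}
By \eqref{eq:low1}, \eqref{eq:low2}, and Lemma \ref{lemma:average}, the function $\log\avg{e^h}$ is holomorphic and bounded by $CM$ on a disc $|t|\leq1/C$. It agrees with $\log J_a(tx)$ up to degree $n$. Apply Cauchy's estimates.
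\end{proof}

\section{Zeros of the Bessel functions}\label{sec:zeros}

\subsection{Proof of part (A) of Theorem \ref{thm:uniform}}

Suppose $\norm a\norm x\leq\rho$, and take $h$ and $R$ from Proposition \ref{prop:low} with $n=K$. Define a scalar series $\phi$ and a series $g=\sum_{d\geq1}t^dg_d$ by
\[
\psi=e^{h+\phi}(1+g),\qquad\phi|_{t=0}=0,\qquad\avg g=0 .
\]
Put $\gamma=t\partial_t\phi$. Substituting into \eqref{eq:ode} gives
\begin{equation}\label{eq:remainder}
(t\partial_t+L)g+\gamma=y\triangleq\sum_\sigma\theta_\sigma(e^{\nabla_\sigma h}-1)\nabla_\sigma g+R(1+g)-\gamma g .
\end{equation}
Therefore $\gamma_d=\avg{y_d}$ and $g_d=(d+L)^{-1}(y_d-\gamma_d)$. Put $\zeta_d=\norm{y_d}_*/\rho_d$. By Proposition \ref{prop:resolvent},
\begin{equation}\label{eq:g1}
|\gamma_d|\leq\rho_d\zeta_d,\qquad\sum_\sigma|\theta_\sigma|\norm{\nabla_\sigma g_d}_*\leq C\rho_d\zeta_d .
\end{equation}

We also need a bound on $g_d$ itself, in which we can afford an exponential loss. In type BC, we have $g_d(-w)=(-1)^dg_d(w)$, and $\gamma_d=0$ for odd $d$. Consider a nonconstant joint eigenfunction of $L_0$ and $L_1$, which in type BC has parity $(-1)^d$.
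\begin{itemize}
\item If it is not a multiple of $\chi$, then by Lemma \ref{lemma:spectrum} and \eqref{eq:sector} the eigenvalue of $d+L$ has modulus at least $\delta\rho_d^2/(2r_0)$.
\item On $\chi$, the modulus is at least $\delta(1+|\theta_1|)\geq\delta4^{-N}r_1$, because $|\theta_0|\leq2^N(1+|\theta_1|)$.
\end{itemize}
Hence there is $A=C^N\geq\omega^{K+1}$ such that
\begin{equation}\label{eq:g2}
\norm{g_d}_2\leq A\,\frac{r_0}{\rho_d}\,\zeta_d .
\end{equation}

Let $Z(t)=\sum_d\zeta_dt^d$. We estimate the right side of \eqref{eq:remainder} with \eqref{eq:rho}, \eqref{eq:star}, \eqref{eq:g1}, and \eqref{eq:g2}. The result is
\[
Z\ll C(e^{\mathcal H}-1)Z+A\mathcal R+A^2(\mathcal R+Z)Z .
\]
The coefficient of $t^d$ on the right involves only the $\zeta_{d'}$ with $d'<d$. We have $K+1\geq\alpha N$. So by \eqref{eq:low1} and \eqref{eq:low3}, we can choose $\epsilon>0$, depending only on $\delta$, such that
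\[
C(e^{\mathcal H(\epsilon)}-1)\leq\tfrac14,\qquad\mathcal H(\epsilon)\leq\epsilon_1,\qquad\mathcal R(\epsilon)\leq\tfrac1{16}A^{-3}.
\]
Induction on the partial sums gives $Z(\epsilon)\leq2A\mathcal R(\epsilon)\leq A^{-2}/8$. Thus $g$ and $\phi$ converge for $|t|\leq\epsilon$, with $\norm g_*\leq A^2Z(\epsilon)\leq\frac18$ and $|\phi|\leq r_0$.

By Lemma \ref{lemma:average}, we may write
\[
J_a(tx)=e^\phi\avg{e^h}\Big(1+\frac{\avg{e^hg}}{\avg{e^h}}\Big),
\]
and the quotient has modulus at most $\frac14$. So $J_a(tx)\neq0$, and $|\log J_a(tx)|\leq CM$ by \eqref{eq:low2}. By the Schwarz lemma, shrinking $\epsilon$ improves the bound to $M$. \qed

\subsection{Proof of part (B) of Theorem \ref{thm:uniform}}

Let $m=\lfloor N/2\rfloor$. Choose $a$ so that $a_i^q$ equals $1$ for $m$ indices, $-1$ for $m$ indices, and $0$ for any remaining index. By \eqref{eq:onevar}, we have $J_a(t,0,\ldots,0)=f(t^q)$, where
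\[
f(y)=\sum_{k\geq0}\frac{y^k}{\Omega_{(k)}}\,[z^k](1-z^2)^{-m\theta_0}.
\]
When $\theta_0=0$, the formula is understood as a limit. We have $(1-z^2)^{-m\theta_0}\ll(1-z)^{-|u|}$. By \eqref{eq:sector}, $|u+j|\geq\delta(|u|+j)$ and $|v+j|\geq\delta r_1/2$ for $j\geq0$. Hence
\[
|f(y)|\leq\exp(Cr_1^{1-q}|y|).
\]
The linear coefficient of $f$ vanishes, so
\[
|[y^2]\log f|=\Big|\frac{m\theta_0}{\Omega_{(2)}}\Big|\geq\frac1{Cr_0r_1^{2q-2}} .
\]
Suppose that $f$ has no zeros in $|y|\leq Y$. The Borel--Carath\'eodory inequality gives $|[y^2]\log f|\,Y^2\leq Cr_1^{1-q}Y$. Therefore $Y\leq Cr_0r_1^{q-1}=C\rho^q$. \qed

\begin{remark}\label{remark:exp}
In type BC, some exponential bound on $\theta_0$ is necessary. Let $\theta_0>0$ and $\theta_1=0$. Take $a=x=(1,\ldots,1)$ and $a'=\tau_1a$. Suppose that $J^{BC}_a(tx)\neq0$ for $|t|\leq Y$, where $Y\leq\epsilon\rho$. By \eqref{eq:typeD} and part (A) in type D, the function
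\[
\frac{J^D_{a'}(tx)}{J^D_a(tx)}=1-\frac{2t^N}{\prod_{j<N}(1+2j\theta_0)}+O(t^{N+1})
\]
is holomorphic on this disc and omits $0$ and $-1$. Schottky's theorem and Cauchy's estimates give $Y\leq C\rho^{1-1/N}$. This is $o(\rho)$ if $\theta_0^{1/N}\to\infty$.
\end{remark}

\section{Asymptotics of the coefficients}\label{sec:coeff}

\subsection{The power sum basis}

\begin{lemma}\label{lemma:basis}
Let $f$ be a symmetric polynomial in $x_1^q,\ldots,x_N^q$, homogeneous of degree $qd$ in $x$, with $|f|\leq1$ on $\norm x\leq1$. In its unique expansion in the $m_\lambda$ with $\lambda_1\leq N$, all coefficients have modulus at most $8^d$.
\end{lemma}

\begin{proof}
By Cauchy's estimates in the variables $m_1,\ldots,m_N$, it suffices to show that $|m_k(x)|\leq8^{-k}$ for all $k\leq N$ implies $\norm x\leq1$. The polynomial $\prod_i(1-tx_i^q)$ is the Taylor polynomial of degree $N$ of $\exp(-N\sum_{k\leq N}m_kt^k/k)$. This exponential has modulus at least $(7/8)^N$ for $|t|\leq1$ and at most $2^N$ for $|t|\leq4$. So for $|t|\leq1$ its Taylor remainder is at most $2^{-N}$, and the polynomial has no zeros there.
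\end{proof}

In types A and BC, define $f_{\lambda\nu}$ for $|\lambda|=|\nu|\leq N$ by
\begin{equation}\label{eq:f}
\log J_{ba}(x)=bN\sum_{|\lambda|=|\nu|\leq N}f_{\lambda\nu}\,m_\lambda(x)m_\nu(a)+(\text{terms of higher degree}).
\end{equation}
By \eqref{eq:typeD}, the type D expansion agrees in degrees less than $N$ with the type BC expansion for $\theta_1=0$.

\begin{lemma}\label{lemma:limit}
In regimes 1 and 2, each $f_{\lambda\nu}$ is defined for large $N$ and converges. The limit depends only on the type and on $c$ in regime 1, or $(\gamma_0,\gamma_1)$ in regime 2. The limit of $f_{(k)(k)}$ is nonzero.
\end{lemma}

\begin{proof}
Fix $d=|\lambda|$. Use the coordinates $z=(1/u,\theta_1/u)$ in regime 1 and $z=(u,\theta_1)$ in regime 2, omitting the second coordinate in type A. By \eqref{eq:jack}, $f_{\lambda\nu}$ is a rational function of $(N,z)$. By \eqref{eq:det}, for large $N$ it is holomorphic on a fixed closed polydisc around the limit of $z$, except possibly on $z_1=0$ in regime 1.

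Take the polydisc small, with its first radius much smaller than its second. Then the finitely many quantities $d'+qus+2\theta_1o$, for $1\leq d'\leq qd$ and $0\leq o\leq s\leq qd$, do not vanish on the distinguished boundary. In regime 1, those with $s\geq1$, divided by $u$, stay away from zero even when $z_1$ ranges over its punctured disc and $z_2$ over its circle.

On these sets, the multiplicity is therefore $\delta$-nonresonant up to order $qd$, for some $\delta$ independent of $N$. Tame multiplicities are dense in them. By Corollary \ref{cor:low} and Lemma \ref{lemma:basis}, applied in $a$ and in $x$, the function $f_{\lambda\nu}$ is bounded on these sets uniformly in large $N$. By the maximum principle and the removable singularity theorem, it is holomorphic and uniformly bounded on the whole polydisc.

For generic fixed $z$, it is a bounded rational function of $N$, so it converges. By Vitali's theorem, the convergence is locally uniform in $z$. This proves the first two claims.

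Finally, set $x=(t,0,\ldots,0)$ in \eqref{eq:f}, and compare the coefficient of $m_k(a)t^{qk}$ with \eqref{eq:onevar}. This gives $f_{(k)(k)}=ub^{qk-1}/(k\Omega_{(k)})+O(1/N)$, which has a nonzero limit in both regimes.
\end{proof}

\subsection{Proof of part (C) of Theorem \ref{thm:uniform}}

Fix $\theta_0$ and $c$, and let $N$ vary with $\theta_1=c\theta_0N$. This preserves \eqref{eq:sector}, which also gives $|1+c|\geq\delta(1+|c|)$. Hence, for $|u|\geq1$, we have $|u\sqrt{1+c}|\asymp\rho$ and $|u|N\asymp M$.

Put $\Theta=1+1/|\theta_0|$ and $z=1/N$. For $|\lambda|=|\nu|=d$, let $\tilde f=(1+c)^df_{\lambda\nu}$, with $b=u$. By Corollary \ref{cor:low} and Lemma \ref{lemma:basis},
\begin{equation}\label{eq:fbound}
|\tilde f|\leq C^d\qquad\text{for all integers }N\geq Cd\Theta .
\end{equation}

In the expansion \eqref{eq:jack} of $J_{u\sqrt{1+c}\,a}(x)$, the dependence on $N$ is through one factor $(1+\xi_{ij}z)^{-1}$ for each cell $(i,j)$, and a second factor $(1+\xi'_{ij}z)^{-1}$ when $q=2$. Here
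\[
\xi_{ij}=\frac{j-1}{\theta_0}-(i-1),\qquad\xi'_{ij}=\frac1{1+c}\Big(\frac{j-1/2}{\theta_0}-i\Big).
\]
These numbers have modulus at most $Cd\Theta$ for $i,j\leq d$. After taking the logarithm, each cell occurs at most $d$ times in any term. Thus $\tilde f=P(z)/D(z)$, where
\[
D(z)=\prod_{i,j\leq d}(1+\xi_{ij}z)^d(1+\xi'_{ij}z)^d
\]
and $P$ is a Laurent polynomial with no power above $z^{2d^3}$. Indeed, passing from power sums to the normalization \eqref{eq:f} multiplies by $\theta_0^{-1}z^{2-\ell(\lambda)-\ell(\nu)}$. By \eqref{eq:fbound}, $P$ is a polynomial.

Let $N_1=\lceil Cd^6\Theta\rceil$, with $C$ large enough that $N_1\geq16d^6$ and $\frac12\leq|D|\leq2$ for $|z|\leq1/N_1$. Let $B$ be the maximum of $|P|$ on $[0,1/N_1]$. Markov's inequality for polynomials gives $|P^{(j)}|\leq(8d^6N_1)^jB$ on this interval. Every point of the interval is within $N_1^{-2}$ of some $1/N$ with $N\geq N_1$. So \eqref{eq:fbound} gives $B\leq2C^d+B/2$.

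By Taylor's formula at $0$, it follows that $\tilde f$ is holomorphic and bounded by $C^d$ on the complex disc $|z|\leq1/N_d$, where $N_d\triangleq Cd^{12}\Theta$. Let $f^{(j)}_{\lambda\nu}$ be its Taylor coefficients. Then $|f^{(j)}_{\lambda\nu}|\leq C^dN_d^j$. There are at most $4^d$ pairs $(\lambda,\nu)$ of size $d$, so the series in the theorem converge absolutely for small $\epsilon$.

Now return to the given $N$, and consider the part of degree $qd$ of the difference in the theorem. We claim that it is at most $C_kC^d(N_d/N)^k\epsilon^{qd}$.
\begin{itemize}
\item If $N\geq2N_d$, this is the bound for the Taylor remainder.
\item If $N<2N_d$, we bound the two sides of the difference separately. For $\log J$, we use part (A) and Cauchy's estimates.
\end{itemize}
In type D there may also be terms of odd degree $d\geq N$. By part (A), each is at most $C^d(d/N)^k\epsilon^d$. Since $\Theta/N=1/N+1/|u|$, summing over $d$ proves the estimate for a small $\epsilon$ that does not depend on $k$. By Lemma \ref{lemma:limit}, $f^{(0)}_{\lambda\nu}$ does not depend on $\theta_0$. \qed

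\section{Equivalent conditions for Bessel generating functions}\label{sec:equiv}

We use the formula of Leonov and Shiryaev \cite{LS} for the joint cumulant of $j$ products of variables. It is a sum over the set partitions of all the factors that connect the $j$ products. Each partition contributes the product of the joint cumulants of its blocks. If the blocks have sizes $\ell_1,\ell_2,\ldots$, then connectedness forces $\sum_i(\ell_i-1)\geq j-1$.

\subsection{Proof of part (A) of Theorem \ref{thm:main}}

Fix $\lambda$, let $\ell=\ell(\lambda)$, and take $N$ large. The homogeneous parts of $J$ are reproducing kernels for the bilinear form. So $F_N(x)=\E[J_a(x)]=\E[\exp(\log J_a(x))]$ up to degree $q|\lambda|$.

Put $\Phi_\lambda=\pi(\lambda)\sum_\nu f_{\lambda\nu}m_\nu(a/b)$. Insert \eqref{eq:f}, take the logarithm, and differentiate at zero with respect to $m_{\lambda_1}(x),\ldots,m_{\lambda_\ell}(x)$. This gives
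\begin{equation}\label{eq:cumulant}
\pi(\lambda)b^{-\ell}c_\lambda(N)=\sum_{\mathcal P}(bN)^{|\mathcal P|-\ell}\operatorname{cum}\big(\Phi_{\lambda_B}:B\in\mathcal P\big).
\end{equation}
Here $\mathcal P$ runs over the set partitions of $[\ell]$, and $\lambda_B$ consists of the parts indexed by $B$.

By the Leonov--Shiryaev formula and Lemma \ref{lemma:limit}, the right side is a finite linear combination, with convergent coefficients, of terms
\[
(bN)^{j-\ell}\prod_i\kappa_{\nu^i},\qquad\text{where }j\leq\ell,\quad\sum_i|\nu^i|=|\lambda|,\quad j'\triangleq1+\sum_i(\ell(\nu^i)-1)\geq j .
\]
For each such term, the quantity
\begin{equation}\label{eq:ratio}
\frac{n_\ell(bN)^{j-\ell}}{\prod_in_{\ell(\nu^i)}}=\frac{n_{j'}}{\prod_in_{\ell(\nu^i)}}\cdot\frac{n_j}{n_{j'}}\cdot\frac{n_\ell}{n_jn_2^{\ell-j}}\cdot\Big(\frac{n_2}{bN}\Big)^{\ell-j}
\end{equation}
converges, by the definition of a scale. Thus (b) implies (a).

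For the converse, we use induction on $d=|\lambda|$. Terms with two or more factors $\kappa_{\nu^i}$ involve only smaller sizes, so they converge after multiplication by $n_\ell$. The remaining terms have the form $\sum_{|\nu|=d}A_{\lambda\nu}\kappa_\nu$. Hence (a) implies that $\sum_\nu\tilde A_{\lambda\nu}n_{\ell(\nu)}\kappa_\nu$ converges for each $\lambda$ of size $d$, where $\tilde A_{\lambda\nu}=n_{\ell(\lambda)}A_{\lambda\nu}/n_{\ell(\nu)}$.

By \eqref{eq:ratio}, the matrix $\tilde A$ converges, and $\det\tilde A=\det A$. Since $|b|N\to\infty$, only the partition $\mathcal P$ into singletons contributes to the limit of $A$. So $\lim A_{\lambda\nu}$ is the limit of the coefficient of $m_\nu(a/b)$ in $\prod_i\Phi_{(\lambda_i)}$. This matrix is triangular with respect to refinement, and its diagonal entries $\prod_i\lim f_{(\lambda_i)(\lambda_i)}$ are nonzero. Therefore $\lim\tilde A$ is invertible, and (b) holds in size $d$. \qed

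\subsection{Proof of part (B) of Theorem \ref{thm:main}}

We first extend part (A) of Theorem \ref{thm:uniform} from points to measures. The last step of the proof, which divides by a truncated exponential, is modeled on \cite{Nov}.

\begin{proposition}\label{prop:measure}
Work in type A or BC with a $\delta$-admissible multiplicity, and let $0<r\leq\frac12$. Suppose that $\mu$ is supported in $\norm a\leq\rho$ and that
\[
Z(T)\triangleq\E_\mu\exp\Big(M\sum_{k\leq N}T_km_k(a/\rho)\Big)\neq0\qquad\text{whenever }|T_k|\leq r^k\text{ for all }k.
\]
Then $G_\mu(x)\neq0$ and $|\log G_\mu(x)|\leq2M$ for $\norm x\leq\epsilon$, where $\epsilon>0$ depends only on $\delta$ and $r$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $r$, and $\kappa_\nu$ denotes the joint cumulant of the $m_{\nu_i}(a/\rho)$. We have $|Z|\leq e^M$. By the Borel--Carath\'eodory inequality, $|\log Z|\leq2M$ when $|T_k|\leq r^k/2$ for all $k$. With $B=4/r$, Cauchy's estimates give
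\[
|\kappa_\nu|\leq\ell(\nu)!\,M^{1-\ell(\nu)}B^{|\nu|}\qquad\text{for }\nu_1\leq N .
\]
Fix $x$ with $\norm x\leq1$, and put $s=t^q$. By Theorem \ref{thm:uniform}(A) and Lemma \ref{lemma:basis},
\[
\log J_a(tx)=M\sum_{\nu_1\leq N}\phi_\nu s^{|\nu|}m_\nu(a/\rho),\qquad|\phi_\nu|\leq C^{|\nu|}.
\]

\textbf{Step 1: a majorant.} By the Leonov--Shiryaev formula, the coefficients of $\log G_\mu(tx)$ as a series in $s$ are polynomials in the $\phi_\nu$ and $\kappa_\nu$ with nonnegative coefficients. So we obtain a majorant by replacing $m_k(a/\rho)$ with $B^kX$, where $X$ is a formal random variable whose $\ell$th cumulant is $\ell!M^{1-\ell}$. With $y=\sum_{k\geq1}(CBs)^k$, this gives
\[
\log G_\mu(tx)\ll\mathcal L(y)\triangleq\log\E\exp\frac{MyX}{1-yX}=\sum_{d\geq1}l_dy^d,\qquad l_d\geq0 .
\]

\textbf{Step 2: coefficients up to degree $M$.} Write $e^{My/(1-y)}=\sum_ne_ny^n$. Evaluating at $y=\frac12$ shows that $e_n\leq2^ne^M$. The same series equals $\E e^{MyX}$, so $\E X^n=n!M^{-n}e_n$. Hence
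\[
[y^n]e^{\mathcal L}=n!M^{-n}e_n^2\leq60^n\qquad\text{for }M\leq n\leq2M .
\]
For $d\leq M$, take $j=\lceil M/d\rceil$. Since all the $l_d$ are nonnegative, $l_d^j/j!\leq[y^{jd}]e^{\mathcal L}\leq60^{jd}$. Thus $l_d\leq2M\cdot60^d$, and $|[s^d]\log G_\mu(tx)|\leq MC^d$ for $d\leq M$.

\textbf{Step 3: nonvanishing.} Let $P(s)$ be the Taylor polynomial of $\log G_\mu(tx)$ of degree $\lfloor M\rfloor$. On a disc $|s|\leq s_0=1/C$, we have $|P|\leq M$ by Step 2, and $|G_\mu(tx)|\leq e^M$ by Theorem \ref{thm:uniform}(A). The function $G_\mu(tx)e^{-P}-1$ vanishes to order greater than $M$ at $s=0$ and is bounded by $2e^{2M}$ on this disc. By the Schwarz lemma, it is at most $2e^{-2M}<\frac12$ for $|s|\leq e^{-4}s_0$. The proposition follows.
\end{proof}

We now prove part (B). Recall that $\rho\asymp|b|$ and $M\asymp|b|N$. After rescaling $a$ by a constant and decreasing $r$, Proposition \ref{prop:measure} applies to $\mu_N$. Thus $(bN)^{-1}\log F_N$ is holomorphic and uniformly bounded on a polydisc of fixed radius. By Lemma \ref{lemma:basis}, its coefficients in the basis $\{m_\lambda:\lambda_1\leq N\}$ are bounded by $C^{|\lambda|}$, with $C$ independent of $N$.

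For $|\lambda|\leq N$, the coefficient of $m_\lambda$ is $(bN)^{\ell(\lambda)-1}b^{-\ell(\lambda)}c_\lambda(N)$, which is the quantity in (a). So (a) implies (c) by dominated convergence, for small $\epsilon$. Conversely, under (c), each homogeneous part of the difference tends to zero uniformly, and Lemma \ref{lemma:basis} gives (a). The equivalence with (b) is part (A). \qed

\end{document}
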